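\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{Definition}{Definition}
\newtheorem{mdresult}{Result}
\newenvironment{result}{\begin{mdframed}[backgroundcolor=black!8,hidealllines=true]\begin{mdresult}}{\end{mdresult}\end{mdframed}}

\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\textnormal{\textsf{MM}}}
\newcommand{\vc}{\textnormal{\textsf{VC}}}
\newcommand{\load}{\textnormal{\textsf{load}}}
\newcommand{\PC}{\textnormal{\textsf{PriceCoreset}}}
\newcommand{\Gi}[1]{G^{(#1)}}
\newcommand{\Mi}[1]{M^{(#1)}}
\newcommand{\Ni}[1]{N^{(#1)}}
\newcommand{\Fi}[1]{F^{(#1)}}
\newcommand{\Ri}[1]{R^{(#1)}}
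\newcommand{\xx}[1]{x^{(#1)}}
\newcommand{\Mstar}{M^{\star}}
\newcommand{\Cstar}{C^{\star}}
\newcommand{\Ex}{\mathbb{E}}

\title{Randomized Coresets for Matching and Vertex Cover\\ from a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose the edges of an $n$-vertex graph are dealt at random to $k$ machines. Assadi and Khanna (SPAA 2017) proved that each machine can compress its share to size $\widetilde{O}(n)$ so that the compressed shares together determine an $O(1)$-approximate maximum matching and an $O(\log n)$-approximate minimum vertex cover. The hard step, in their proof and in the later one based on edge degree constrained subgraphs, is to show that machines which never communicate agree on which vertices are heavily covered.

We give a proof in which this step takes a few lines. Each machine prices the vertices by minimizing a sum of squares. Inspecting the single vertex where its prices differ most from those of the whole graph shows that they are close at every vertex. Both halves of the theorem follow, with coresets of size $O(n\log n)$ and ratios $2+\eps$ for vertex cover and $4+\eps$ for matching. The only outside tool is a Chernoff bound. We also include a one-step version of the known argument that arbitrary maximum matchings form a $(3+o(1))$-approximate coreset.
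\end{abstract}

\section{Introduction}

A graph that is too large for one machine can be split among $k$ machines, each of which sends a short summary of its edges to a coordinator. For maximum matching and minimum vertex cover this plan fails if an adversary makes the split: a polylogarithmic approximation then needs summaries of size $n^{2-o(1)}$~\cite{AKLY16,AK17}. Assadi and Khanna~\cite{AK17} discovered that near-linear size is enough if the split is random. The purpose of this paper is to give a short proof of their theorem.

\paragraph{Randomized Composable Coresets}
A \emph{random $k$-partitioning} of $G(V,E)$ sends every edge to a uniformly random machine in $[k]$, independently of the other edges. Machine $i$ holds the resulting graph $\Gi{i}$ on the vertex set $V$.

\begin{Definition}[\cite{MZ15,AK17}]
Consider a rule that maps a graph to one of its subgraphs, possibly together with a set of \emph{fixed} vertices, using at most $s$ edges and vertices in total. Apply it to each $\Gi{i}$, solve the problem on the union of the subgraphs, and add all fixed vertices to the solution. The rule is an \emph{$\alpha$-approximation randomized composable coreset of size $s$} if, for every $G$, this gives an $\alpha$-approximate solution for $G$ with high probability over the partitioning.
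\end{Definition}

Fixed vertices are used only for vertex cover. The main result of~\cite{AK17} (Result~1 there) says that coresets of size $\widetilde{O}(n)$ exist with ratio $O(1)$ for matching and $O(\log n)$ for vertex cover. In its detailed form (Theorems~1 and~2 there), the matching coreset is an arbitrary maximum matching, with ratio $9+o(1)$, and the vertex cover coreset has size $O(n\log n)$. Both statements assume that the optimum is $\omega(k\log n)$.

\subsection{Our Results}

We obtain both halves of the main result from one construction and one lemma.

\begin{result}\label{res:main}
For every constant $\eps>0$, a single deterministic rule gives randomized coresets of size $O(n\log n)$ with ratio $2+\eps$ for minimum vertex cover and $4+\eps$ for maximum matching.
\end{result}

No lower bound on the optimum is needed, and the machines need not know $k$. The ratio $2+\eps$ was first reached by Assadi, Bateni, Bernstein, Mirrokni, and Stein~\cite{ABBMS19}, with size $O(\eps^{-6}n\log^7 n)$. Our size is $O(\eps^{-3}n\log n)$. For matching, their ratio of $3/2+\eps$ remains better than ours.

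To cover the detailed form of the matching theorem as well, we prove the following.

\begin{result}\label{res:max}
If the maximum matching has size $\omega(\log n)$, then arbitrary maximum matchings of the graphs $\Gi{i}$ form a $(3+o(1))$-approximation randomized coreset.
\end{result}

The ratio in Result~\ref{res:max} and the idea of its proof are due to~\cite{ABBMS19}, and we only streamline that argument. The new idea of this paper is in Result~\ref{res:main}. We do not revisit the lower bounds of~\cite{AK17}.

\subsection{Our Techniques}

\paragraph{The Difficulty}
It is easy for one machine to fix a few vertices so that few of its edges stay uncovered. But the solution contains the vertices fixed by \emph{all} machines, so their choices must largely coincide. In~\cite{AK17}, machines peel vertices at logarithmically many degree thresholds, following Parnas and Ron~\cite{PR07}. An induction over the thresholds then compares this with a second peeling process that knows an optimal cover. In~\cite{ABBMS19}, machines compute an edge degree constrained subgraph (EDCS)~\cite{BS15} and fix its high-degree vertices. Agreement then rests on a structural lemma, proved by an expansion argument over many layers, that any two EDCSs of a graph have similar degrees.

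\paragraph{Prices and a Maximum Principle}
We replace these sharp thresholds by a continuous rule. Give each vertex a price $x_v$, give each edge $uv$ the weight $\max\{0,1-x_u-x_v\}$, and require each price to be proportional to the total weight at its vertex. This is a soft analogue of an EDCS, with prices in place of degrees.

Compare two price vectors at the vertex $v$ where they differ most, and say $v$ is more expensive in the first. No neighbor can be cheaper by a larger amount, so \emph{every} edge at $v$ is at most as heavy in the first as in the second. But a higher price calls for more weight. Hence prices that nearly satisfy the rule are near the exact solution. By a Chernoff bound, the prices of $G$ nearly satisfy the rule on every machine, and so all machines agree. The argument has no induction and never looks beyond the neighbors of one vertex.

\subsection{Further Related Work}

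Our ingredients have precedents. The rule for fixing vertices and the double counting in Claim~\ref{clm:count} are fractional versions of those used for an EDCS in~\cite{ABBMS19}. The sum of squares that defines our prices is a regularized dual of the matching linear program. Farhadi, Hajiaghayi, and Mahdavi~\cite{FHM26} use an objective of this form as a progress measure in random-order streams. Arguing at an extremal vertex is the classical maximum principle. Related monotonicity and stability properties are known for balanced load allocations~\cite{Hajek90,AS16} and for the potentials of quadratically regularized optimal transport~\cite{GN26}. We are not aware of an earlier use of this principle for composable coresets.

Other randomized coresets for matching appear in~\cite{ABM19}, where edges are sent to several machines, and in~\cite{KMT21}, for bipartite graphs. Neither gives a coreset for vertex cover.

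\section{Preliminaries}

\paragraph{Notation.}
Graphs have vertex set $V$, where $|V|=n\ge2$, and we identify a graph with its edge set. Parallel edges are allowed, but loops are not. We write $\mm(H)$ and $\vc(H)$ for the sizes of a maximum matching and a minimum vertex cover of $H$, so $\mm(H)\le\vc(H)$. The graph $H-S$ consists of the edges of $H$ with no endpoint in $S\subseteq V$, and $V(M)$ is the set of endpoints of a matching $M$. We assume $k\le n$, which is implied by the assumption of~\cite{AK17}. (For larger $k$, replace $\ln n$ by $\ln(nk)$ in the parameter $d$ below.)

\paragraph{Concentration Inequalities.}
We need two standard tail bounds (see, e.g.,~\cite{DP09}). The first is Bernstein's inequality, with the variance bounded by the mean. The second is Hoeffding's inequality.

\begin{proposition}\label{prop:chernoff}
Let $X$ be a sum of $N\ge 1$ independent random variables with values in $[0,1]$.
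\begin{enumerate}
\item[(a)] If $\Ex[X]\le d$ and $0<\delta\le1$, then $\Pr\big(|X-\Ex[X]|>\delta d\big)\le2\exp(-\delta^2d/3)$.
\item[(b)] If $\gamma>0$, then $\Pr\big(X<\Ex[X]-\gamma N\big)\le\exp(-2\gamma^2N)$.
\end{enumerate}
\end{proposition}

\section{Randomized Coresets for Matching and Vertex Cover}

The two subsections prove Results~\ref{res:main} and~\ref{res:max}, and are independent of each other.

\subsection{An $O(1)$-Approximation Randomized Coreset for Both Problems}

\begin{theorem}\label{thm:main}
For $0<\eps\le1$, the rule $\PC$ below always has size $O(\eps^{-3}n\log n)$. With probability at least $1-2/n$, the composed coresets give a $(2+\eps)$-approximate minimum vertex cover and a $(4+2\eps)$-approximate maximum matching of $G$.
\end{theorem}

For $x\in\mathbb{R}^V$ and a graph $H$, define the \emph{weight} of an edge and the \emph{load} of a vertex by
\[
w_x(uv):=\max\{0,\,1-x_u-x_v\},\qquad \load_H(x,v):=\sum_{uv\in H}w_x(uv),
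\]
where the sum is over the edges of $H$ at $v$. For $d>0$, we call $x$ \emph{$d$-balanced for $H$} if
\begin{equation}\label{eq:balance}
\load_H(x,v)=d\cdot x_v\qquad\text{for every }v\in V.
\end{equation}
Such a vector exists. Indeed, the function
\begin{equation}\label{eq:objective}
d\sum_{v\in V}x_v^2+\sum_{e\in H}w_x(e)^2
\end{equation}
is differentiable and tends to infinity with $\|x\|$. So it has a minimizer, and~\eqref{eq:balance} says exactly that its gradient vanishes there. A balanced vector is nonnegative because loads are. It also has $x_v<1$, since $x_v\ge1$ would make the load of $v$ zero. In particular, its weights lie in $[0,1]$.

\begin{mdframed}
$\PC(\Gi{i})$, with parameters $\delta:=\eps/24$ and $d:=\lceil9\delta^{-2}\ln n\rceil$.
\begin{enumerate}
\item Compute a $d$-balanced vector $\xx{i}$ for $\Gi{i}$.
\item Let $\Fi{i}:=\{v:\xx{i}_v\ge1/2-\delta\}$ and $\Ri{i}:=\Gi{i}-\Fi{i}$.
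\item For vertex cover, return the edges $\Ri{i}$ and the fixed vertices $\Fi{i}$.\\
For matching, return $\Ri{i}$ and any maximal matching $\Mi{i}$ of $\Gi{i}$.
\end{enumerate}
\end{mdframed}

Let $F:=\bigcup_i\Fi{i}$ and $R:=\bigcup_i\Ri{i}$. By construction,
\begin{equation}\label{eq:feasible}
\text{every edge of $G$ has an endpoint in $F$ or belongs to $R$.}
\end{equation}
The following lemma says that the vertices fixed by all $k$ machines can be charged to a vertex cover of the first machine alone.

\begin{lemma}\label{lem:key}
With probability at least $1-2/n$, every vertex cover $C$ of $\Gi{1}$ satisfies
\[
|C\cup F|\le(2+\eps)\,|C|.
\]
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Size.} Under $\xx{i}$, each edge of $\Ri{i}$ has weight more than $2\delta$. By~\eqref{eq:balance}, the total weight of $\Gi{i}$ is $\frac d2\sum_v\xx{i}_v\le dn/2$. Thus $|\Ri{i}|\le dn/(4\delta)=O(\eps^{-3}n\log n)$, while $\Fi{i}$ and $\Mi{i}$ have at most $n$ elements. From now on assume the event of Lemma~\ref{lem:key}.

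\emph{Vertex cover.} Output $F$ together with a minimum vertex cover of $R-F$. This covers $G$ by~\eqref{eq:feasible}. If $\Cstar$ is a minimum vertex cover of $G$, then $\Cstar\setminus F$ covers $R-F$, and $\Cstar$ covers $\Gi{1}$. So the output has size at most
\[
|F|+|\Cstar\setminus F|=|\Cstar\cup F|\le(2+\eps)\,\vc(G).
\]

\emph{Matching.} Extend $\Mi{1}$ to a maximal matching $M$ of $\Mi{1}\cup R$. Then $V(M)$ covers both $\Gi{1}$ and $R$. By~\eqref{eq:feasible}, $V(M)\cup F$ covers $G$, and therefore
\[
\mm(G)\le|V(M)\cup F|\le(2+\eps)\cdot2|M|.\qedhere
\]
\end{proof}

It remains to prove Lemma~\ref{lem:key}. We use two deterministic claims about balanced vectors. The first is the maximum principle.

\begin{claim}\label{clm:max}
Let $x$ be $d$-balanced for $H$. If $z\in\mathbb{R}^V$ satisfies $|\load_H(z,v)-d\,z_v|\le\delta d$ for all $v$, then $|x_v-z_v|\le\delta$ for all $v$.
\end{claim}

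\begin{proof}
Let $v$ maximize $|x_v-z_v|$, and suppose first that $x_v\ge z_v$. Every vertex $u$ has $z_u-x_u\le x_v-z_v$. This means $x_u+x_v\ge z_u+z_v$, so $w_x(uv)\le w_z(uv)$. Summing over the edges at $v$ gives
\[
d\,x_v=\load_H(x,v)\le\load_H(z,v)\le d\,z_v+\delta d.
\]
If instead $x_v<z_v$, then in the same way $w_x(uv)\ge w_z(uv)$ for all $u$, and $d\,x_v\ge d\,z_v-\delta d$.
\end{proof}

The second claim says that few vertices are expensive.

\begin{claim}\label{clm:count}
Let $x$ be $d$-balanced for $H$, let $C$ be a vertex cover of $H$, and let $0<a<1$. Then $|C\cup\{v:x_v\ge a\}|\le|C|/a$.
\end{claim}

\begin{proof}
Let $S:=\{v\notin C:x_v\ge a\}$. No edge lies inside $S$, so by~\eqref{eq:balance} the edges at $S$ have total weight at least $ad\,|S|$. If such an edge has positive weight, its other endpoint $u$ lies in $C$ and has $x_u<1-a$, hence load less than $(1-a)d$. It follows that $a|S|\le(1-a)|C|$, that is, $|C|+|S|\le|C|/a$.
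\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $z$ be a $kd$-balanced vector for the whole graph $G$, chosen before the partitioning. For each $i$ and $v$, the quantity $\load_{\Gi{i}}(z,v)$ is a sum of independent variables in $[0,1]$, one for each edge of $G$ at $v$. Its mean is $\load_G(z,v)/k=d\,z_v\le d$. By Proposition~\ref{prop:chernoff}(a), it differs from $d\,z_v$ by more than $\delta d$ with probability at most $2/n^3$. So with probability at least $1-2/n$, this happens for none of the $kn\le n^2$ pairs $(i,v)$.

In that case Claim~\ref{clm:max} gives $|\xx{i}_v-z_v|\le\delta$ for all $i$ and $v$. Any two machines therefore agree on every price to within $2\delta$, and
\[
F\subseteq\{v:\xx{1}_v\ge1/2-3\delta\}.
\]
For any vertex cover $C$ of $\Gi{1}$, Claim~\ref{clm:count} with $a=1/2-3\delta$ now yields
\[
|C\cup F|\le\frac{2|C|}{1-6\delta}\le(2+24\delta)\,|C|=(2+\eps)\,|C|,
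\]
where the second inequality uses $\delta\le1/12$.
\end{proof}

\begin{remark}
The definition of a coreset does not restrict running time, but the construction is efficient. Minimizing~\eqref{eq:objective} amounts to minimizing $d\sum_vx_v^2+\sum_ey_e^2$ subject to $y_{uv}\ge1-x_u-x_v$. This is a convex quadratic program with integer coefficients, and such programs can be solved exactly in polynomial time~\cite{KTK80}. If the coordinator covers $R-F$ by the endpoints of a maximal matching, its output has size at most $|F|+2|\Cstar\setminus F|\le(3+\eps)\vc(G)$. If, as in~\cite{AK17}, it adds to $F$ a $2$-approximate cover of all of $R$, the ratio is at most $4+\eps$.
\end{remark}

\subsection{Maximum Matchings as Randomized Coresets}

\begin{theorem}\label{thm:matching}
Let $\mu:=\mm(G)\ge1$ and $\gamma>0$. With probability at least $1-\exp(-2\gamma^2\mu)$, every choice of maximum matchings $\Mi{i}$ of $\Gi{i}$ satisfies
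\[
\mm\big(\Mi{1}\cup\dots\cup\Mi{k}\big)\ge(1-\gamma)\,\mu/3.
\]
\end{theorem}

Taking $\gamma=\sqrt{(\ln n)/\mu}$ gives Result~\ref{res:max}, with failure probability $1/n^2$. Following~\cite{ABBMS19}, we set aside an optimal matching and show that either some machine has a large matching without it, or many of its edges enter the coresets. As in~\cite{KMT21}, the remaining edges may be placed arbitrarily. We count over all machines at once, so one tail bound suffices and the assumption $\mu=\omega(k\log n)$ of those papers is not needed.

\begin{proof}
Fix a maximum matching $\Mstar$ of $G$ and condition on the placement of all other edges. Fix a maximum matching $\Ni{i}$ of $\Gi{i}\setminus\Mstar$ for each $i$, and let $m:=\max_i|\Ni{i}|$. Call an edge of $\Mstar$ \emph{free} if it is sent to a machine $i$ such that it shares no vertex with $\Ni{i}$. Let $X$ be the number of free edges.

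The edges of $\Mstar$ are free independently of one another. Each $\Ni{i}$ touches at most $2m$ of them, so averaging over $i$ gives $\Ex[X]\ge\mu-2m$. By Proposition~\ref{prop:chernoff}(b), with the stated probability,
\[
X+2m\ge(1-\gamma)\,\mu.
\]

Suppose machine $i$ receives $X_i$ free edges. They extend $\Ni{i}$, so $|\Mi{i}|\ge|\Ni{i}|+X_i$. On the other hand, $|\Mi{i}\setminus\Mstar|\le|\Ni{i}|$ by the choice of $\Ni{i}$. Hence $|\Mi{i}\cap\Mstar|\ge X_i$. The union of the $\Mi{i}$ thus contains at least $X$ edges of the matching $\Mstar$, and it also contains some $\Mi{i}$ of size at least $m$. Its maximum matching has size at least $\max\{X,m\}\ge(X+2m)/3\ge(1-\gamma)\mu/3$.
\end{proof}

\end{document}
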